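\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\BB}{\mathbb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{\bf The Sharp Reversed Hardy--Littlewood--Sobolev Inequality
on the Heisenberg Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the best constant and all extremal functions in the conformally
invariant reversed Hardy--Littlewood--Sobolev inequality on the Heisenberg
group, in every dimension and for every exponent.
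The invariant form in this inequality is indefinite, so the method of Frank
and Lieb for the direct inequality does not apply.
We pass from the scalar kernel to its logarithmic
derivative, a first order kernel of Cauchy type.
It yields reproducing formulas for the gradient of a minimizer, and these
force the gradient to vanish after a conformal transformation.
The two lowest dimensions are settled by continuing the $K$-type expansion of
the kernel to the unitary axis.

The same proof works on the quaternionic Heisenberg groups, except for the one
of dimension eleven.
\end{abstract}

\section{Introduction}

The Hardy--Littlewood--Sobolev inequality on $\BB R^n$ is an upper bound for
the bilinear form with kernel $|x-y|^{-\lambda}$, $0<\lambda<n$.
In the conformally invariant case, its best constant was found by
Lieb \cite{L}. When the exponent changes sign, the inequality changes direction:
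$$
\iint_{\BB R^n \times \BB R^n} F(x)\,|x-y|^{\lambda}\,G(y)\,dx\,dy
\ge C \|F\|_p \|G\|_p, \qquad \lambda>0, \quad p=\frac{2n}{2n+\lambda},
$$
for $F,G \ge 0$. The sharp form of this reversed inequality is due to
Dou and Zhu \cite{DZ} and Beckner \cite{Be}; see also Ng\^o and Nguyen \cite{NN}.
The proofs rest on symmetrization and reflections.

These tools are not available on the Heisenberg group $\BB C^n \times \BB R$.
Its product, homogeneous norm and homogeneous dimension are
$$
(z,t)(z',t') = (z+z',\, t+t'+2\im z \cdot \overline{z'}), \qquad
|(z,t)| = (|z|^4+|t|^2)^{1/4}, \qquad Q=2n+2.
$$
The sharp direct inequality on this group was proved by Jerison and Lee
\cite{JL} for the exponent $Q-2$, by Branson, Fontana and Morpurgo \cite{BFM}
in the logarithmic limit, and by Frank and Lieb \cite{FL} in general.
Christ, Liu and Zhang \cite{CLZ} treated the quaternionic Heisenberg groups
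in the range where the kernel is positive semidefinite.
For the reversed inequality on the Heisenberg group, Han and Zhang \cite{HZ}
obtained a non-sharp constant and the existence of extremal functions.
To our knowledge, the best constant and the form of the extremals have remained
unknown for every $n \ge 1$ and every exponent.

We solve this problem. For all $n \ge 1$ and $\lambda>0$, with
$p=2Q/(2Q+\lambda)$, we prove that
\begin{equation}  \label{intro-ineq}
\iint F(u)\,|u^{-1}v|^{\lambda}\,G(v)\,du\,dv \ge
\Bigl( \frac{2^{n-1}n!}{\pi^{n+1}} \Bigr)^{\lambda/Q}
\frac{n!\,\Gamma\bigl(\frac{Q+\lambda}2\bigr)}
{\Gamma\bigl(\frac{2Q+\lambda}4\bigr)^2} \,\|F\|_p \|G\|_p
\end{equation}
for $F,G \ge 0$. Equality holds exactly when, after a common translation and
dilation, $F$ and $G$ are multiples of
$$
\bigl( (1+|z|^2)^2+|t|^2 \bigr)^{-(2Q+\lambda)/4}.
$$

The Cayley transform turns the left hand side of \eqref{intro-ineq} into the
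form with kernel $|1-y^*x|^{\lambda/2}$ on the unit sphere of $\BB C^{n+1}$.
For the direct inequality the corresponding form is positive definite.
This allows one to take $F=G$ and to analyze the second variation one $K$-type
at a time, as in \cite{FL}. For the reversed inequality the form is indefinite,
and both steps break down.

We use a first order kernel resembling one in the work of Frenkel and Libine \cite{FrL} on
representations of the quaternionic conformal group that carry only a
pseudounitary structure. There the indefinite scalar kernel
$\log \det(1-ZW^{-1})$ comes together with its derivative, which is, up to
conjugation and a constant, the kernel $(Z-W)^{-1}$ reproducing the quasi
regular functions. The latter kernel is not annihilated by the Cauchy--Fueter
operator, but its image is a real harmonic function. If $u$ runs over the
standard real basis of $\BB F=\BB C$ or $\BB H$, and
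$\delta=\dim_{\BB R}\BB F$, then
\begin{equation}  \label{quasi-reg}
\sum_u u\,\partial_u (q^{-1}) = \frac{\delta-2}{|q|^2},
\qquad \text{or equivalently} \qquad
\sum_u \bar u\, q\, \bar u = (2-\delta)\,\bar q.
\end{equation}

On the sphere, the logarithmic derivative of our scalar kernel
is, up to a constant, the real part of the first order kernel
$(1-y^*x)^{-1}y^*\xi$. By \eqref{quasi-reg}, the vector field built from it has
divergence proportional to this same real part. This gives exact reproducing
formulas for the horizontal logarithmic gradient $A$ of a minimizer.
They show that the function $A+x|A|^2$ is too strongly correlated with its
counterpart for the second function to be compatible with the second variation,
unless $A=0$. The scheme of normalizing an extremal by a conformal map and then
testing the second variation goes back to Hersch \cite{H} and Chang and Yang
\cite{CY}, and it underlies \cite{BFM, FL}. Commuting a gradient with a Markov
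operator is familiar from the work of Bakry and \'Emery \cite{BE}.
In contrast with \cite{BFM, FL}, our normalization and our test function depend
nonlinearly on the gradient of the minimizer.

This argument needs $n \ge 3$. In low dimensions we use the $K$-type expansion
of the kernel instead, as a function of a complex exponent. On one vertical line
the normalized operators are unitary \cite{KS}, and a contour integral writes
the deficit in the inequality as a sum of two non-negative terms. This part is
close in spirit to linear programming bounds such as \cite{CE}.

We treat the complex and quaternionic spheres together. In the complex case the
two arguments cover all dimensions. In the quaternionic case they cover all
$n \ne 2$, and we do not settle $n=2$.

Here is an outline. Section \ref{Sect2} states the result on the sphere
(Theorem \ref{main-thm}), recalls the $K$-types and proves that minimizers exist
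(Proposition \ref{exist-prop}). Section \ref{Sect3} introduces the first order
kernel and derives the reproducing formulas (Theorem \ref{repro-thm}).
In Section \ref{Sect4} we normalize a minimizer (Proposition \ref{frame-prop})
and identify it for $n \ge 3$ (Theorem \ref{high-thm}).
Section \ref{Sect5} deals with low dimensions (Theorem \ref{low-thm}).
In Section \ref{Sect6} we complete the proof and return to the Heisenberg group
(Theorem \ref{group-thm}).

\section{The Reversed Inequality on the Sphere}  \label{Sect2}

\subsection{Definitions and Conformal Invariance}

Let $\BB F$ be $\BB C$ or the quaternions $\BB H$, let
$\delta=\dim_{\BB R}\BB F$ and $n \ge 1$. We set
$$Q = \delta n+2\delta-2, \qquad m = \delta(n+1)/2.
$$
Elements of $\BB F^{n+1}$ are columns, scalars act on the right, and $x^*$ is
the conjugate transpose of $x$. The unit sphere $S \subset \BB F^{n+1}$ has
dimension $2m-1 \ge 3$; its uniform probability measure is denoted by $\sigma$.
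The horizontal space at $x \in S$ is $H_x=\{\xi;\: x^*\xi=0\}$, and $\Pi_x$ is
the orthogonal projection onto it. For $x,y \in S$ we write
$$
\tau = 1-y^*x, \qquad \text{so that} \qquad
\tfrac12|x-y|^2 = \re\tau \le |\tau| \le 2.
$$

Fix $\beta>0$ (it corresponds to $\lambda/4$) and put
$$
p = \frac{Q}{Q+2\beta}, \qquad
\K g(x) = \int_S |\tau|^{2\beta} g(y)\,d\sigma(y), \qquad
\B(f,g) = \int_S f \cdot \K g \,d\sigma.
$$
Although $p<1$, we write $\|f\|_p = (\int f^p\,d\sigma)^{1/p}$.
We call $f$ {\em admissible} if $f \ge 0$ and $0<\|f\|_p<\infty$. Finally, let
$$
c_{\beta} = \frac{\Gamma(m)\,\Gamma(Q/2+2\beta)}
{\Gamma(m+\beta)\,\Gamma(Q/2+\beta)}.
$$

\begin{thm}  \label{main-thm}
Suppose that $\BB F=\BB C$, or that $\BB F=\BB H$ and $n \ne 2$.
For every $\beta>0$ and all admissible $f,g$,
\begin{equation}  \label{main-ineq}
\B(f,g) \ge c_{\beta} \|f\|_p \|g\|_p.
\end{equation}
Equality holds if and only if there is a $\zeta \in \BB F^{n+1}$ with
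$|\zeta|<1$ such that both $f$ and $g$ are positive multiples of
\begin{equation}  \label{bubble}
|1-\zeta^*x|^{-(Q+2\beta)}.
\end{equation}
\end{thm}

Let $\BB F^{1,n+1}$ be the space of pairs $Z=(Z_0,Z') \in \BB F \times \BB F^{n+1}$
with the Hermitian form
$$
[Y,Z] = \overline{Y_0}Z_0 - (Y')^*Z',
$$
and let $\mathcal G$ be its group of linear isometries. This group is transitive
on the hyperboloid $\{[Z,Z]=1\}$, which contains $e=(1,0)$. It acts on $S$ by
$$
\gamma(1,x) = (1,\gamma x)\,j(\gamma,x), \qquad j(\gamma,x) \in \BB F^{\times}.
$$
The Jacobian of $x \mapsto \gamma x$ is $|j(\gamma,x)|^{-Q}$ (see
\cite{FL, CLZ}), and
$$
|1-(\gamma y)^*(\gamma x)| = |j(\gamma,x)|^{-1} |j(\gamma,y)|^{-1} |1-y^*x|.
$$
Consequently, the transformation
$$
f^{\gamma}(x) = |j(\gamma,x)|^{-(Q+2\beta)} f(\gamma x)
$$
satisfies $\|f^{\gamma}\|_p=\|f\|_p$ and $\B(f^{\gamma},g^{\gamma})=\B(f,g)$.
The transforms of the positive constants are precisely the positive multiples
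of the functions \eqref{bubble}.

The next observation will be used twice.

\begin{lem}  \label{hyperboloid-lem}
Let $\Psi \ge 0$ be a continuous function on $\BB F^{1,n+1}$ that is positively
homogeneous of positive degree and has no zeros on
$\{Z \ne 0;\: [Z,Z]=0\}$. Then $\Psi$ attains a minimum on the hyperboloid.
\end{lem}

\begin{proof}
If $Z_i$ lie on the hyperboloid and $|Z_i| \to \infty$, every limit point of
$Z_i/|Z_i|$ is a non-zero null vector. Hence $\Psi(Z_i) \to \infty$.
\end{proof}

\subsection{$K$-Types}

In this subsection we recall two known results. Under the maximal compact
subgroup $K \subset \mathcal G$, the space $L^2(S)$ is an orthogonal sum of
irreducible subspaces $\mathcal H_{j,k}$. Here $j,k \ge 0$ if $\BB F=\BB C$,
and $j \ge k \ge 0$ if $\BB F=\BB H$. The space $\mathcal H_{0,0}$ consists of
the constants. Put
$$
r = Q/4, \qquad r' = m-r = r+1-\delta/2 >0, \qquad
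(a)_j = a(a+1)\cdots(a+j-1).
$$

\begin{prop}[\cite{JW, FL, CLZ}]  \label{K-type-prop}
For $\re s>0$, the integral operator with kernel $|\tau|^{2(s-r)}$ acts on
$\mathcal H_{j,k}$ as multiplication by $c_{s-r}\,t_{j,k}(s)$, where
$$
t_{j,k}(s) = \frac{(r-s)_j\,(r'-s)_k}{(r+s)_j\,(r'+s)_k}, \qquad
c_{s-r} = \frac{\Gamma(m)\,\Gamma(2s)}{\Gamma(s+r)\,\Gamma(s+r')}.
$$
\end{prop}

In \cite{FL, CLZ} this is stated for $s$ in a real interval; both sides are
holomorphic for $\re s>0$. Taking $s=r+\beta$, we get $\B(1,1)=c_{\beta}$.
We also see that $\B$ is indefinite, since $t_{1,0}(r+\beta)<0$.

The second result is the case of equality in the direct inequality with
exponent $Q-2$. It is needed only for the description of extremals in
Section \ref{Sect5}.

\begin{prop}[\cite{JL, FL, CLZ}]  \label{direct-prop}
Let $q=2Q/(Q+2)$, and let $f,g \in L^q(S)$ be positive. If
$$
\iint f(x)\,|\tau|^{1-Q/2}\,g(y)\,d\sigma(x)\,d\sigma(y)
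= c_{1/2-r} \|f\|_q \|g\|_q,
$$
then $f$ and $g$ are multiples of $|1-\zeta^*x|^{-(Q+2)/2}$ for one and the same
$\zeta$ with $|\zeta|<1$.
\end{prop}

\subsection{Existence of Minimizers}

Let $C_*$ be the infimum of $\B(f,g)$ over admissible $f,g$ with
$\|f\|_p=\|g\|_p=1$. A pair attaining it is called a {\em minimizer}.
Clearly, $C_* \le c_{\beta}$. For $\BB F=\BB C$ the existence of minimizers is
proved in \cite{HZ}; we give a short argument covering both cases.

We use the reversed H\"older inequality in the following form.
If $u$ is positive and continuous, then among admissible $f$ with $\|f\|_p=1$
the integral $\int fu\,d\sigma$ is smallest for the normalized multiple of
$u^{1/(p-1)}$, and only for it.

\begin{prop}  \label{exist-prop}
Minimizers exist. If $(f,g)$ is a minimizer, then $f$ and $g$ are strictly
positive $\mathcal C^1$-functions, and
\begin{equation}  \label{EL}
\K g = C_* f^{p-1}, \qquad \K f = C_* g^{p-1}.
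\end{equation}
\end{prop}

\begin{proof}
Take a minimizing sequence $(f_i,g_i)$. By truncation, we may assume that each
of these functions is bounded. For a bounded admissible $g$, the function
$$
\Psi_g(Z) = \int_S \bigl| [Z,(1,y)] \bigr|^{2\beta} g(y)\,d\sigma(y)
$$
satisfies the hypotheses of Lemma \ref{hyperboloid-lem}, and
$\Psi_{g^{\gamma}}(Z)=\Psi_g(\gamma Z)$. Transforming each pair, we arrange that
the minimum of $\Psi_{g_i}$ on the hyperboloid is at $e$.
Differentiating at $e$ gives $\int y\,g_i(y)\,d\sigma(y)=0$.

Thus, for each $x$, the function $\re\tau$ has mean $1$ with respect to the
probability measure $g_i\sigma/\|g_i\|_1$. As $\re\tau \le |\tau| \le 2$,
the set $\{|\tau| \ge 1/2\}$ has probability at least $1/3$. Therefore,
$$
\tfrac13 4^{-\beta} \|g_i\|_1 \le \K g_i \le 4^{\beta} \|g_i\|_1.
$$
Since $\|f_i\|_1, \|g_i\|_1 \ge 1$ and $\B(f_i,g_i)$ is bounded, $\|g_i\|_1$ is
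bounded. The functions $\K g_i$ are then equicontinuous, and a subsequence
converges uniformly to a positive function.

Replace $f_i$ by the normalized multiple of $(\K g_i)^{1/(p-1)}$, and afterwards
$g_i$ by the normalized multiple of $(\K f_i)^{1/(p-1)}$. Neither step increases
$\B$. The new sequences converge uniformly, and their limit is a minimizer.

Now let $(f,g)$ be any minimizer. The function $\K \min(g,1)$ is positive and
continuous, and $\B(f,g)<\infty$, so $f \in L^1$. Similarly, $g \in L^1$.
Hence $\K f$ and $\K g$ are positive and continuous, and the reversed H\"older
inequality gives \eqref{EL}. In particular, $f$ and $g$ are positive and
continuous. The gradients in $x$ of the kernels $(|\tau|^2+\epsilon)^{\beta}$,
$0 \le \epsilon \le 1$, are bounded by a fixed multiple of $|x-y|^{-2}$, which is
integrable on $S$. Letting $\epsilon \to 0$, we see that $\K f$ and $\K g$ are of
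class $\mathcal C^1$. By \eqref{EL}, so are $f$ and $g$.
\end{proof}

\subsection{The Second Variation}

A minimizer $(f,g)$ determines a probability measure
$$
C_*^{-1} f(x)\,|\tau|^{2\beta}\,g(y)\,d\sigma(x)\,d\sigma(y)
$$
on $S \times S$. We denote by $\E$ the integral with respect to this measure.
By \eqref{EL}, its marginals are $f^p\sigma$ and $g^p\sigma$.
The conditional expectation for fixed $x$ is
$$
\E_x \Phi = \frac1{\K g(x)} \int_S \Phi(x,y)\,|\tau|^{2\beta} g(y)\,d\sigma(y),
$$
and $\E_y$ is defined symmetrically.

\begin{lem}  \label{second-var-lem}
Let $V,W: S \to \BB F^{n+1}$ be continuous, and suppose that $\E V(x)=0$. Then
$$
\E |V(x)-W(y)|^2 \ge p\, \E \bigl( |V(x)|^2+|W(y)|^2 \bigr).
$$
\end{lem}

\begin{proof}
It is enough to treat each real component, so let $V$ and $W$ be real valued.
Comparing $(f,g)$ with $(fe^{tV},ge^{-tW})$, we see that
$$
\log \E e^{t(V(x)-W(y))} - \frac1p \log \E e^{ptV(x)} - \frac1p \log \E e^{-ptW(y)}
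$$
is non-negative and vanishes at $t=0$. Its second derivative at $t=0$ equals
$$
\E (V-W)^2 - p\,\E V^2 - p\,\E W^2 - (1-p)(\E W)^2.
$$
This is non-negative, and $p<1$.
\end{proof}

\section{The First Order Kernel}  \label{Sect3}

\subsection{Definition and Divergence Identity}

For $x \ne y$ in $S$ and $\xi \in H_x$, we define
$$
\ell = \tau^{-1} y^*\xi \in \BB F, \qquad P\xi = \xi + (x-y)\ell.
$$
The derivative of $\log|\tau|$ with respect to $x$ in the direction $\xi$ is
$-\re\ell$. Since $y^*\xi=(y-x)^*\xi$, we have $|\ell| \le 2|\xi|/|x-y|$.

\begin{lem}  \label{P-lem}
The map $P$ is an isometry from $H_x$ onto $H_y$, and
\begin{equation}  \label{P-identities}
x^*P\xi = \bar\tau\ell, \qquad \xi^*P\xi = |\xi|^2 - \bar\ell\bar\tau\ell.
\end{equation}
\end{lem}

\begin{proof}
We have $y^*\xi=\tau\ell$ and $y^*(x-y)=-\tau$, so $y^*P\xi=0$.
The identities \eqref{P-identities} follow in the same way from $x^*\xi=0$.
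Then
$$
|P\xi|^2 = \xi^*P\xi + \bar\ell\,x^*P\xi = |\xi|^2. \qedhere
$$
\end{proof}

The next proposition is where we use \eqref{quasi-reg}. The second identity in
\eqref{quasi-reg} reads $q+iqi=0$ for $\BB C$ and $q+iqi+jqj+kqk=-2\bar q$
for $\BB H$.

\begin{prop}  \label{div-prop}
Fix $x \in S$, $\xi \in H_x$, $\eta \in \BB F^{n+1}$ and $c \in \BB F$.
Let $\phi(y)=\eta^*y+c$, and consider the horizontal vector field
$Y(y)=(P\xi)\phi(y)$ on $S \setminus \{x\}$. Then
$$
\dv \bigl( |\tau|^{2\beta} Y \bigr) = |\tau|^{2\beta}
\Bigl( \delta \re(\eta^*P\xi) - (Q+2\beta-\delta) \re(\ell\phi) \Bigr).
$$
\end{prop}

\begin{proof}
The divergence of $Y$ is the sum of $\re(v^*\partial_vY)$ over a real orthonormal
basis of the tangent space at $y$. Directions $v=yu$ with $u$ imaginary
contribute nothing, because differentiating $y^*Y=0$ gives
$y^*\partial_vY=-v^*Y=0$.

For $v \in H_y$ we have $\partial_v\tau=-v^*x$, hence
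$\partial_v\ell = \tau^{-1}v^*(x\ell+\xi) = \tau^{-1}v^*P\xi$ and
\begin{equation}  \label{dY}
\partial_v Y = -v\,\ell\phi + (x-y)\tau^{-1}v^*Y + (P\xi)\eta^*v.
\end{equation}
Let $v_1,\dots,v_n$ be an orthonormal basis of $H_y$ over $\BB F$. We sum over
$v=v_iu$, where $u$ runs through the standard real basis of $\BB F$.
The first term of \eqref{dY} contributes $-\delta n\re(\ell\phi)$, and the third
contributes $\delta\re(\eta^*P\xi)$. By \eqref{quasi-reg} and
\eqref{P-identities}, the second contributes
$$
\sum_{i,u} \re \bigl( \bar u\,(v_i^*x\tau^{-1})\,\bar u\; v_i^*Y \bigr)
= (2-\delta) \re \bigl( \bar\tau^{-1}x^*Y \bigr) = (2-\delta)\re(\ell\phi).
$$
Since $\delta n+\delta-2=Q-\delta$, we obtain
$$
\dv Y = \delta\re(\eta^*P\xi) - (Q-\delta)\re(\ell\phi).
$$
Finally, $\partial_Y \log|\tau| = -\re(\bar\tau^{-1}x^*Y) = -\re(\ell\phi)$.
\end{proof}

\subsection{Reproducing Formulas}

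In this subsection $(f,g)$ is a minimizer. With $\nabla_H$ denoting the
horizontal part of the gradient, we set
$$
A(x) = \frac{\nabla_H \log f(x)}{Q+2\beta} \in H_x, \qquad
B(y) = \frac{\nabla_H \log g(y)}{Q+2\beta} \in H_y, \qquad
\kappa = \frac{\delta}{Q+2\beta} \in (0,1).
$$

\begin{thm}  \label{repro-thm}
For every $x \in S$ and $\xi \in H_x$,
\begin{align}
\E_x \re\ell &= \re(A^*\xi),  \label{repro1} \\
\E_x \re(B^*P\xi) &= (1-\kappa) \re(A^*\xi),  \label{repro2} \\
\E_x \re \bigl( (\ell-B^*P\xi)(\bar\ell-|\xi|^2)\bar\tau \bigr)
&= \kappa|\xi|^2.  \label{repro3}
\end{align}
\end{thm}

\begin{proof}
We have $p-1=-2\beta/(Q+2\beta)$, so \eqref{repro1} is the logarithmic derivative
of the first equation in \eqref{EL} in the direction $\xi$.

Let $Y$ be as in Proposition \ref{div-prop}. The field $g|\tau|^{2\beta}Y$ is
bounded, it is of class $\mathcal C^1$ away from $x$, and its divergence is
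$O(|x-y|^{-1})$. Its flux through a small sphere around $x$ tends to zero with
the radius. Hence its divergence integrates to zero over $S$.
Dividing by $(Q+2\beta)\K g(x)$, we obtain
\begin{equation}  \label{parts}
\E_x \re \Bigl( \kappa\,\eta^*P\xi + \bigl( B^*P\xi-(1-\kappa)\ell \bigr)\phi
\Bigr) = 0.
\end{equation}
With $\eta=0$ and $c=1$, this and \eqref{repro1} give \eqref{repro2}.

Next, take $\eta=\xi+x|\xi|^2$ and $c=-|\xi|^2$. Then
$\phi=(\bar\ell-|\xi|^2)\bar\tau$ and, by \eqref{P-identities},
$\eta^*P\xi=|\xi|^2-\phi\ell$. Since $\re(\phi\ell)=\re(\ell\phi)$, equation
\eqref{parts} becomes \eqref{repro3}.
\end{proof}

From now on we take $\xi=A(x)$ and use the notation
$$
a=|A(x)|, \qquad b=|B(y)|, \qquad D = PA-B \in H_y, \qquad
\theta = B^*PA = B^*A + B^*x\,\tau^{-1}y^*A.
$$

\begin{cor}  \label{moment-cor}
We have $\E a^2=\E b^2$ and
\begin{align}
\E |D|^2 &= \kappa\,\E(a^2+b^2),  \label{moment1} \\
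\E (a^2+b^2)|D|^2 &= 2\kappa\,\E(a^4+b^4) - \E(a^2-b^2)^2.  \label{moment2}
\end{align}
\end{cor}

\begin{proof}
Interchanging $(f,x)$ with $(g,y)$ replaces $\theta$ by $\bar\theta$.
Thus \eqref{repro2} gives
$$
\E_x \re\theta = (1-\kappa)a^2, \qquad \E_y \re\theta = (1-\kappa)b^2.
$$
It follows that $\E a^2=\E b^2$ and
$\E (a^2+b^2)\re\theta = (1-\kappa)\E(a^4+b^4)$.
By Lemma \ref{P-lem}, $|D|^2=a^2+b^2-2\re\theta$, and both identities follow.
\end{proof}

\section{Minimizers for $n \ge 3$}  \label{Sect4}

In this section we apply the second variation inequality to the functions
\begin{equation}  \label{VW}
V(x) = A(x)+x|A(x)|^2, \qquad W(y) = B(y)+y|B(y)|^2.
\end{equation}
Note that $|V|^2=a^2+a^4$ and $|W|^2=b^2+b^4$.

\subsection{An Equivariant Hermitian Form}

We first make $V$ have mean zero. To do so, we attach to $f$ a non-negative
Hermitian form on $\BB F^{1,n+1}$ and minimize it on the hyperboloid.

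\begin{prop}  \label{frame-prop}
For every minimizer $(f,g)$ there is a $\gamma \in \mathcal G$ such that the
minimizer $(f^{\gamma},g^{\gamma})$ satisfies $\E V(x)=0$.
\end{prop}

\begin{proof}
Write $X=(1,x)$. Define a $\mathcal C^1$-function on the cone of non-zero null
vectors by
$$
h_f(Xc) = |c|\,f(x)^{-1/(Q+2\beta)}, \qquad x \in S, \quad c \in \BB F^{\times}.
$$
Then $h_{f^{\gamma}}=h_f \circ \gamma$. The space
$$
X^{\perp} = \{ Y;\: [X,Y]=0 \} = \{ Xc+(0,\xi);\: c \in \BB F,\: \xi \in H_x \}
$$
is tangent to the cone at $X$. The differential of $\log h_f$ at $X$ takes the
value $\re(c-A^*\xi)$ on $Xc+(0,\xi)$. So the largest $\BB F$-subspace of
$X^{\perp}$ on which this differential vanishes is
$$
E_x = \{ \tilde\xi = XA^*\xi+(0,\xi);\: \xi \in H_x \}.
$$
By homogeneity of $h_f$, the same subspace results if $X$ is replaced by a
non-zero multiple. Therefore, $\gamma$ maps the space $E_x$ of $f^{\gamma}$
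onto the space $E_{\gamma x}$ of $f$.

We have $[\tilde\xi,\tilde\xi]=-|\xi|^2$ and
$[Z,\tilde\xi]=(A[X,Z]-Z')^*\xi$. Hence
$$
q_x(Z) := \max \bigl\{ |[Z,Y]|^2;\: Y \in E_x,\: [Y,Y]=-1 \bigr\}
= \bigl| A\,(Z_0-x^*Z') - \Pi_xZ' \bigr|^2.
$$
Put $\Theta_f(Z) = \int_S q_x(Z) f(x)^p\,d\sigma(x)$. The measure
$(f^{\gamma})^p\sigma$ is the pull-back of $f^p\sigma$ under $\gamma$, so
$\Theta_{f^{\gamma}}(Z)=\Theta_f(\gamma Z)$.

Suppose that $\Theta_f$ vanishes at a non-zero null vector, which we may take to
be $(1,y_0)$. Then $A(x)(1-x^*y_0)=\Pi_xy_0$ for all $x$. At a point with
$x^*y_0=t \in (0,1)$ this gives $|A|^2=(1+t)/(1-t)$, which contradicts the
boundedness of $A$. So Lemma \ref{hyperboloid-lem} applies, and after a
transformation the minimum of $\Theta_f$ on the hyperboloid is at $e$.

For $\eta \in \BB F^{n+1}$ and $Z_t=(\sqrt{1+t^2|\eta|^2},t\eta)$,
$$
q_x(Z_t) = |A|^2 - 2t\re \bigl( V(x)^*\eta \bigr) + O(t^2),
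$$
uniformly in $x$. Integrating, we conclude that $\E V(x)=0$.
\end{proof}

\subsection{Vanishing of the Gradient}

The following estimate holds for every minimizer, whether normalized or not.

\begin{prop}  \label{estimate-prop}
We have
$$
\E|V-W|^2 \le 4\kappa\,\E \bigl( |V|^2+|W|^2 \bigr) - 2\,\E(a^2-b^2)^2.
$$
\end{prop}

\begin{proof}
Let $\ell=\tau^{-1}y^*A$, and introduce
$$
\alpha = \ell-a^2, \qquad \nu = a^2-\theta = D^*PA, \qquad
\Xi = PA+y\theta-V = (x-y)\alpha - y\nu.
$$
Since $\theta-b^2=B^*D$,
$$
V-W = (D + y\,B^*D) - \Xi.
$$
The vector $D$ is orthogonal to $y\BB F$, so
\begin{equation}  \label{split}
|V-W|^2 \le 2(1+b^2)|D|^2 + 2|\Xi|^2.
\end{equation}

From $|x-y|^2=2\re\tau$ and $y^*(x-y)=-\tau$ we get
$$
|\Xi|^2-|\nu|^2 = 2|\alpha|^2\re\tau + 2\re(\bar\nu\tau\alpha)
= 2\re \bigl( (\alpha+\nu)\bar\alpha\bar\tau \bigr).
$$
Here $\alpha+\nu=\ell-B^*PA$. By \eqref{repro3}, the conditional expectation
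$\E_x$ of the last expression is $2\kappa a^2$. Since $|\nu| \le a|D|$ and
$\E a^2=\E b^2$,
$$
\E|\Xi|^2 \le \kappa\,\E(a^2+b^2) + \E\,a^2|D|^2.
$$
Substituting into \eqref{split} and using \eqref{moment1}--\eqref{moment2},
we find
\begin{align*}
\E|V-W|^2 &\le 2\,\E|D|^2 + 2\kappa\,\E(a^2+b^2) + 2\,\E(a^2+b^2)|D|^2 \\
&= 4\kappa\,\E(a^2+b^2+a^4+b^4) - 2\,\E(a^2-b^2)^2. \qedhere
\end{align*}
\end{proof}

\begin{thm}  \label{high-thm}
Let $n \ge 3$, and let $\BB F$ be $\BB C$ or $\BB H$. Then every minimizer is
$(1^{\gamma},1^{\gamma})$ for some $\gamma \in \mathcal G$.
\end{thm}

\begin{proof}
By Proposition \ref{frame-prop}, we may assume that $\E V=0$.
Lemma \ref{second-var-lem} and Proposition \ref{estimate-prop} then give
$$
(p-4\kappa)\,\E \bigl( |V|^2+|W|^2 \bigr) + 2\,\E(a^2-b^2)^2 \le 0.
$$
For $n \ge 3$ we have $Q \ge 5\delta-2 \ge 4\delta$, that is, $p \ge 4\kappa$.
Hence $\E(a^2-b^2)^2=0$. Our measure has positive density off the diagonal, so by
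continuity $|A(x)|=|B(y)|$ for all $x$ and $y$. But $A$ vanishes at a maximum
point of $f$. Therefore, $A$ and $B$ vanish identically.

If $y^*x=0$, the great circle $x\cos t+y\sin t$ is horizontal, and so
$f(x)=f(y)$. As $n \ge 2$, any two points of $S$ are orthogonal in this sense to
a common third point. Thus $f=1$, and likewise $g=1$.
\end{proof}

\section{Minimizers in Low Dimensions}  \label{Sect5}

In this section we assume that $m \le 4$. This means that $\BB F=\BB C$ and
$n \le 3$, or that $\BB F=\BB H$ and $n=1$.

\subsection{Continuation to the Unitary Axis}

For $\re s \ge 0$, let $T_s$ be the operator on $L^2(S)$ that acts on
$\mathcal H_{j,k}$ by $t_{j,k}(s)$. Each $t_{j,k}(s)$ is a product of factors
$(c-s)/(c+s)$ with $c>0$. Hence the $T_s$ are contractions. They depend on $s$
strongly continuously, and holomorphically for $\re s>0$.

Let $(f,g)$ be a minimizer. Then $\rho_1=f^p$ and $\rho_2=g^p$ are positive
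continuous probability densities. We define
$$
R(s) = \int_S \rho_1^{\frac12+\frac{s}{2r}} \cdot
T_s \Bigl( \rho_2^{\frac12+\frac{s}{2r}} \Bigr) \,d\sigma,
\qquad s_1=r+\beta.
$$
By Proposition \ref{K-type-prop}, for $\re s>0$,
\begin{equation}  \label{R-integral}
R(s) = \frac1{c_{s-r}} \iint U^{s-r} \rho_1(x)\rho_2(y)\,d\sigma(x)\,d\sigma(y),
\qquad U = |\tau|^2 \bigl( \rho_1(x)\rho_2(y) \bigr)^{\frac1{2r}}.
\end{equation}

\begin{lem}  \label{R-lem}
The function $R$ is continuous for $\re s \ge 0$, holomorphic for $\re s>0$ and
bounded on each strip $0 \le \re s \le s_0$. Moreover,
$$
|R(it)| \le 1 \quad (t \in \BB R), \qquad R(r)=1, \qquad R(s_1)=C_*/c_{\beta}.
$$
\end{lem}

\begin{proof}
The functions $\rho_i^{1/2+s/(2r)}$ are entire in $s$ with values in $L^2(S)$.
Their norms are bounded on vertical strips and equal $1$ on the imaginary axis.
This proves everything except the last two equalities, which follow from
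\eqref{R-integral} and $1+\beta/(2r)=1/p$.
\end{proof}

\subsection{Positivity of a Contour Integral}

Fix $s_0>s_1$, and let
$$
\Omega(s) = \frac1{(s^2-r^2)(s^2-s_1^2)}, \qquad
J = \frac1{2\pi i} \int_{s_0-i\infty}^{s_0+i\infty} R(s)\,\Omega(s)\,ds.
$$

\begin{prop}  \label{J-prop}
If $m \le 4$, then $J \ge 0$.
\end{prop}

\begin{proof}
For both $\BB C$ and $\BB H$, the numbers $r$ and $r'+\frac12$ are, in some order,
$\frac m2$ and $\frac{m+1}2$. The duplication formula for $\Gamma(2s)$ therefore
gives
$$
\frac{\Omega(s)}{c_{s-r}} = \frac{2\sqrt{\pi}}{\Gamma(m)}\,4^{-s} M(s), \qquad
M(s) = \biggl( \Omega(s) \prod_{j=0}^{m-1} \Bigl( s+\frac j2 \Bigr) \biggr)
\cdot \frac{\Gamma(s+r')}{\Gamma(s+r'+\frac12)}.
$$
Since $m \le 4$, the first factor of $M$ is, for $|s|>s_1$, a power series in
$1/s$ with non-negative coefficients. So, for $\re s>s_1$, it is the Laplace
transform of a positive measure on $[0,\infty)$. The second factor is
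$$
\frac1{\sqrt{\pi}} \int_0^{\infty} e^{-st} e^{-r't} (1-e^{-t})^{-1/2}\,dt.
$$
Consequently, for $\epsilon>0$, the function $M(s)/(1+\epsilon s)$ is the Laplace
transform of a non-negative function. It is $O(|s|^{-3/2})$ on the line
$\re s=s_0$. By Fourier inversion, the continuous function
$$
\mu_{\epsilon}(t) = \frac1{2\pi i} \int_{s_0-i\infty}^{s_0+i\infty}
\frac{M(s)}{1+\epsilon s}\,e^{st}\,ds
$$
is non-negative for all real $t$.

As $U$ is bounded and $s_0>r$, we may apply Fubini's theorem to
\eqref{R-integral}:
$$
\frac1{2\pi i} \int_{s_0-i\infty}^{s_0+i\infty}
\frac{R(s)\,\Omega(s)}{1+\epsilon s}\,ds
= \frac{2\sqrt{\pi}}{\Gamma(m)} \iint \mu_{\epsilon} \bigl( \log(U/4) \bigr)\,
U^{-r} \rho_1(x)\rho_2(y)\,d\sigma(x)\,d\sigma(y) \ge 0.
$$
By Lemma \ref{R-lem} and dominated convergence, the left hand side tends to $J$
as $\epsilon \to 0$.
\end{proof}

\begin{thm}  \label{low-thm}
Let $m \le 4$. Then every minimizer is $(1^{\gamma},1^{\gamma})$ for some
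$\gamma \in \mathcal G$.
\end{thm}

\begin{proof}
The integral of $\Omega$ over the line $\re s=s_0$ is zero, as one sees by moving
the line to the right. So we may replace $R$ by $R-1$ in the definition of $J$.
By Lemma \ref{R-lem}, we can then move the line to the imaginary axis.
There is no residue at $s=r$, because $R(r)=1$. Taking the residue at $s=s_1$,
we obtain
\begin{equation}  \label{deficit}
\frac{R(s_1)-1}{2s_1(s_1^2-r^2)} = J + \frac1{2\pi} \int_{-\infty}^{\infty}
\frac{1-\re R(it)}{(t^2+r^2)(t^2+s_1^2)}\,dt.
\end{equation}
Both terms on the right are non-negative, while $R(s_1)=C_*/c_{\beta} \le 1$.
Hence $\re R(it)=1$ for all $t$, and so $R(it)=1$. By the reflection principle,
$R$ is identically $1$.

By \eqref{R-integral}, the equality $R(1/2)=1$ says that the functions
$\rho_1^{(Q+2)/(2Q)}$ and $\rho_2^{(Q+2)/(2Q)}$ satisfy the hypothesis of
Proposition \ref{direct-prop}. Thus $\rho_1=\rho_2$ is a multiple of
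$|1-\zeta^*x|^{-Q}$ with $|\zeta|<1$. In other words, $f=g$ is the normalized
multiple of \eqref{bubble}.
\end{proof}

\section{Sharp Inequalities on the Sphere and on the Group}  \label{Sect6}

\subsection{Proof of Theorem \ref{main-thm}}

Minimizers exist by Proposition \ref{exist-prop}. Under the hypotheses of
Theorem \ref{main-thm}, either $n \ge 3$ or $m \le 4$.
By Theorems \ref{high-thm} and \ref{low-thm}, each minimizer is a conformal
transform of $(1,1)$. Hence $C_*=\B(1,1)=c_{\beta}$, which is
\eqref{main-ineq}. Conversely, all conformal transforms of $(1,1)$ give
equality, by invariance. \qed

\begin{rem}
For $\BB F=\BB H$ and $n=2$ we have $Q=14<4\delta$ and $m=6$, so neither argument
applies. This is the only complex or quaternionic sphere for which we leave the
question open.
\end{rem}

Letting $\beta$ tend to infinity, we obtain an inequality of
Blaschke--Santal\'o type. It is sharp, as $\rho_1=\rho_2=1$ shows.

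\begin{cor}
Let $\BB F$ and $n$ be as in Theorem \ref{main-thm}. If non-negative integrable
functions on $S$ satisfy $\rho_1(x)\rho_2(y)\,|1-y^*x|^Q \le 2^Q$ for all $x,y$,
then
$$
\int_S \rho_1\,d\sigma \cdot \int_S \rho_2\,d\sigma \le 1.
$$
\end{cor}

\begin{proof}
Denote the product of the integrals by $I$; we may assume that $I>0$.
For $f=\rho_1^{1/p}$ and $g=\rho_2^{1/p}$, the hypothesis gives
$\B(f,g) \le 4^{\beta}I$. By \eqref{main-ineq},
$I^{2/Q} \le 4c_{\beta}^{-1/\beta}$, and Stirling's formula shows that
$c_{\beta}^{1/\beta} \to 4$ as $\beta \to \infty$.
\end{proof}

\subsection{Cayley Transform}

Let $\mathcal N = \BB F^n \times \im\BB F$ be the complex or quaternionic
Heisenberg group, with the product and the norm written in the introduction and
with Lebesgue measure. For $u=(z,t)$, put
$$
\Lambda(u) = (1+|z|^2)^2+|t|^2, \qquad \omega = \frac{2^{2-2m}\pi^m}{\Gamma(m)}.
$$
The Cayley transform $\mathcal C$ maps $\mathcal N$ bijectively onto $S$ with one
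point removed. It pulls $\sigma$ back to $\omega^{-1}\Lambda^{-Q/2}\,du$, and
$$
|1-\mathcal C(v)^*\mathcal C(u)| = 2\,|u^{-1}v|^2\,\Lambda(u)^{-1/2}\Lambda(v)^{-1/2}
$$
(see \cite{FL, CLZ}). The translations and dilations of $\mathcal N$ correspond to
a subgroup of $\mathcal G$ that permutes the functions \eqref{bubble}
transitively, up to positive factors.

\begin{thm}  \label{group-thm}
Suppose that $\BB F=\BB C$, or that $\BB F=\BB H$ and $n \ne 2$.
Let $\lambda>0$ and $p=2Q/(2Q+\lambda)$. For all non-negative
$F,G \in L^p(\mathcal N)$,
$$
\iint_{\mathcal N \times \mathcal N} F(u)\,|u^{-1}v|^{\lambda}\,G(v)\,du\,dv
\ge 2^{-\lambda/2}\,\omega^{-\lambda/Q}\,c_{\lambda/4}\,\|F\|_p \|G\|_p.
$$
For non-zero $F$ and $G$, equality holds if and only if, after a common left
translation and dilation, both are multiples of $\Lambda^{-(2Q+\lambda)/4}$.
\end{thm}

\begin{proof}
Let $\beta=\lambda/4$, and define $f$ and $g$ on $S$ by
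$$
F = (f \circ \mathcal C)\,\Lambda^{-Q/2-\beta}, \qquad
G = (g \circ \mathcal C)\,\Lambda^{-Q/2-\beta}.
$$
Then $\|F\|_p^p=\omega\|f\|_p^p$ and $\|G\|_p^p=\omega\|g\|_p^p$, and the double
integral equals $4^{-\beta}\omega^2\B(f,g)$. Since $2-2/p=-\lambda/Q$, the
assertion follows from Theorem \ref{main-thm}.
\end{proof}

For $\BB F=\BB C$ we have $m=Q/2=n+1$ and
$2^{Q/2}\omega=\pi^{n+1}/(2^{n-1}n!)$. In this case Theorem \ref{group-thm} is the
inequality \eqref{intro-ineq}, for all $n \ge 1$ and all $\lambda>0$.

\end{document}
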